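\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\h}{\mathbf{h}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\cp}{\mathbb{CP}}
\newcommand{\pt}{\mathrm{pt}}
\newcommand{\Top}{\mathrm{Top}}
\newcommand{\mk}{\mathfrak{m}}
\newcommand{\cl}[1]{\langle #1\rangle}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\coker}{coker}

\title{Exotic smooth structures in string topology}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that the Chas--Sullivan product and the rotation operator on the generalized homology of a free loop space detect exotic smooth structures. For a connective $E_\infty$ ring spectrum $h$ with $h_0=\Z$, two $h$--oriented homotopy spheres have isomorphic loop algebras if and only if their classes in $h_*$ agree up to sign and multiples of the Hopf map $\eta$. Thus string bordism detects the exotic $8$--sphere, and topologically framed bordism separates all homotopy $7$--spheres. For every simply connected closed manifold, string topology in oriented bordism determines the Pontryagin numbers up to sign. Within a formal oriented homotopy type, the rational Batalin--Vilkovisky algebra with its point class determines exactly the cobordism class.
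\end{abstract}

\maketitle

\section{Introduction}
Fix a multiplicative homology theory $h_*$ and a closed $h_*$--oriented smooth manifold $M$ of dimension $d$. The shifted homology $\h_*(LM)=h_{*+d}(LM)$ of the free loop space carries two basic operations. One is the product of Chas and Sullivan \cite{CS}, constructed in this generality by Cohen and Jones \cite{CJ} and by Chataur \cite{Ch}. The other is the operator $\Delta$ of degree one which rotates loops. We call the graded $h_*$--algebra $\h_*(LM)$, together with $\Delta$, the \emph{loop algebra} of $M$. In ordinary homology and in oriented bordism it is the Batalin--Vilkovisky algebra of string topology.

The product is defined by transversality, and a guiding question of the subject is whether string topology remembers the smooth structure of $M$, or at least its homeomorphism type. Cohen, Klein and Sullivan pose this question in \cite{CKS} and show that the loop algebra in ordinary homology remembers neither. Generalized homology theories are the next place to look, and Meier \cite{Me} developed spectral sequences for computing the product in them. We show that here the answer is positive, and for homotopy spheres we determine exactly how much is remembered. Write $\cl{M}\in h_d$ for the image of the fundamental class under $M\to\pt$, and $\eta\in h_1$ for the Hopf class.

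{\renewcommand{\thethm}{\ref{main}}
\begin{thm}
Let $h$ be a connective $E_\infty$ ring spectrum with $h_0=\Z$, and let $\Sigma,\Sigma'$ be $h$--oriented homotopy spheres of dimension $d\geq5$. Their loop algebras are isomorphic if and only if
\[\cl{\Sigma'}\equiv\pm\cl{\Sigma}\pmod{\eta\, h_{d-1}}.\]
The same holds for $M\#\Sigma$ and $M\#\Sigma'$ if $M=\partial(P\times D^4)$ for a compact simply connected $h$--oriented manifold $P$ of dimension $d-3$.
\end{thm}}

The manifolds $M$ include products with spheres of dimension at least three, connected sums of copies of $S^a\times S^b$ with $a\geq 2$, $b\geq4$, and boundaries of high-dimensional regular neighbourhoods of simply connected finite complexes. The isomorphisms in the theorem are abstract; they need not come from maps of spaces.

To get invariants of smooth manifolds, we use bordism theories in which homotopy spheres are canonically oriented. Let $\Theta_d\cong\pi_d(\Top/O)$ be the group of homotopy spheres, and let $\eta\Theta_{d-1}$ be the subgroup corresponding to $\eta\,\pi_{d-1}(\Top/O)$. Its elements have order at most two.

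{\renewcommand{\thethm}{\ref{spheres}}
\begin{thm}
Let $\Sigma,\Sigma'\in\Theta_d$ with $d\geq5$.
\begin{enumerate}
\item Their loop algebras for $h=MO\cl{d+1}$ are isomorphic if and only if their Kervaire--Milnor invariants agree up to sign in $\pi_d^s/(\im J+\eta\,\pi^s_{d-1})$.
\item Their loop algebras for $h=M(\Top/O)$ are isomorphic if and only if $\Sigma'=\pm\Sigma$ in $\Theta_d/\eta\Theta_{d-1}$.
\end{enumerate}
\end{thm}}

In particular, the loop algebra is not a homeomorphism invariant. By (2), it is a complete diffeomorphism invariant of homotopy $7$--spheres, and it detects every exotic sphere of order greater than two.

For general simply connected manifolds we use oriented bordism $\Omega_*$. Let $K_M$ be the kernel of the map $\Omega_*(LM)\to\Omega_*^{S^1}(LM)$ which erases the marked point of a loop. Let $c\colon M\to LM$ be the inclusion of the constant loops.

{\renewcommand{\thethm}{\ref{pontryagin}}
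\begin{thm}
Let $M$ and $N$ be closed simply connected oriented manifolds and $\Phi\colon\Omega_{*+d}(LN)\to\Omega_{*+d}(LM)$ an isomorphism of graded $\Omega_*$--algebras. Suppose that $\Phi(K_N)=K_M$, or that $N$ is formal and $\Phi$ commutes with $\Delta$.
\begin{enumerate}
\item The Pontryagin numbers of $M$ and $N$ agree up to a common sign.
\item Let $f\colon M\to N$ be a homotopy equivalence such that $\Phi c_*(a\cap[N])=c_*(f^*a\cap[M])$ for all $a\in\Omega^*(N)$. Then $f$ preserves the rational Pontryagin classes. For fixed $N$ of dimension at least five, only finitely many diffeomorphism types $M$ admit such a pair $(f,\Phi)$.
\end{enumerate}
\end{thm}}

For formal manifolds, part (1) has a rational converse.

{\renewcommand{\thethm}{\ref{cobordant}}
\begin{thm}
Let $M$ and $N$ be closed simply connected formal manifolds which are oriented homotopy equivalent. The loop algebras $\Omega_{*+d}(LM)\otimes\Q$ and $\Omega_{*+d}(LN)\otimes\Q$ admit an isomorphism preserving the class of a point if and only if $M$ and $N$ are oriented cobordant.
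\end{thm}}

We also show that the string bracket in oriented bordism distinguishes infinitely many manifolds homotopy equivalent to $\cp^4$.

The smooth structure enters through the $h$--orientation. The invariance theorem of \cite{CKS} (see also Gruher and Salvatore \cite{GS}) covers every $h$, but assumes that the homotopy equivalence preserves this orientation. It is evident that other homotopy equivalences do not preserve the unit. This says nothing about the isomorphism type: the ring $\h_*(LM)$ is always a homotopy invariant, and so is the module $\h_*(LM)$ with its operator. The information lies in their relative position. We extract it from the equation
\[1-\lambda\cdot\pt=(\Delta+\eta)x,\]
whose solvability singles out $\lambda=\cl{M}$ modulo $\eta$. This is a variant of the dilation equation $\Delta x=1$ of Seidel and Solomon \cite{SS}; for spheres in ordinary homology see Menichi \cite{Men}. The converse statements need isomorphisms which do not come from maps. We obtain them from local systems and from an algebraic form of Moser's argument for volume forms \cite{Mo}.

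Other failures of homotopy invariance are known for the coproduct and the cobracket, by work of Naef \cite{Na} and Sumoto \cite{Su} on lens spaces. For the coproduct the failure is governed by Whitehead torsion \cite{NS,KP}, which vanishes for homeomorphisms and for simply connected manifolds. We know of no published result in which the loop algebra distinguishes homeomorphic manifolds. There is a parallel with the work of Abouzaid \cite{Ab} on cotangent bundles of exotic spheres; see also \cite{AG}. That traces of local systems involve $\eta$ is known from B\"okstedt and Waldhausen \cite{BW} and from Blumberg, Cohen and Schlichtkrull \cite{BCS}, and a similar correction term occurs in the Floer theory of Porcelli and Smith \cite{PS}. We use no Floer theory. Our results do not address whether higher chain-level operations with ordinary coefficients detect smooth structures.

The sections are arranged as follows. Section 2 collects facts on orientations, units and the rotation of loops. Section 3 recalls the product and describes its dependence on the orientation. Section 4 proves the general theorems. Section 5 applies them to homotopy spheres and projective spaces.

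\section{Preliminaries}
\subsection{Orientations}
Manifolds are smooth, compact and connected. Throughout, $h$ is a connective $E_\infty$ ring spectrum, and $h_*$ denotes both its homology theory and its coefficient ring. Recall that $2\eta=0$. For a connected space $X$, we write $\pt\in h_0(X)$ for the class of a point and $\varepsilon\colon h_*(X)\to h_*$ for the augmentation.

An \emph{orientation} of a closed $d$--manifold $M$ is a class $[M]\in h_d(M)$ which restricts to a generator of $h_d(M,M-\{p\})\cong h_0$ for every $p$. By Poincar\'e duality, the other orientations are the classes $v\cap[M]$ with $v\in h^0(M)^\times$. Being an orientation depends only on the image in $H_d(M;h_0)$, so homotopy equivalences carry orientations to orientations. We put $\cl{M}=\varepsilon[M]$. If $h$ is the Thom spectrum of a tangential structure, such a structure on $M$ gives an orientation, and $\cl{M}$ is its bordism class.

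\begin{lemma}\label{sum}
Suppose $h_0=\Z$. Let $M$ be a closed $h$--oriented manifold and $\Sigma$ an $h$--oriented homotopy sphere, both of dimension $d\geq5$. Then $M\#\Sigma$ inherits an orientation, and there is a homotopy equivalence $f\colon M\#\Sigma\to M$ with
\[f_*[M\#\Sigma]=[M]+\cl{\Sigma}\cdot\pt.\]
\end{lemma}
\begin{proof}
Form the connected sum using the underlying ordinary orientations, and let $W\simeq M\vee\Sigma$ be the standard bordism from $M\sqcup\Sigma$ to $M\#\Sigma$. The two Thom classes agree at the wedge point, so they extend to an $h$--orientation of $W$. The map $W\to M$ which collapses $\Sigma$ restricts to a homotopy equivalence $f$ on $M\#\Sigma$. The formula holds because $[\partial W]$ vanishes in $h_d(W)$.
\end{proof}

\subsection{Units}
Let $g=gl_1h$ be the spectrum of units \cite{ABGHR}. Its zeroth space is the union of the invertible components of $\Omega^\infty h$. There is a natural isomorphism $g^0(X)\cong h^0(X)^\times$ which takes sums to products. The group $g^1(X)$ classifies local systems of free $h$--modules of rank one. Multiplication by $\eta$ in $g$--cohomology turns $y\in g^1(X)$ into a unit $\eta y\in h^0(X)^\times$.

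\begin{lemma}\label{topcell}
Suppose $h_0=\Z$. Let $M$ be a closed $h$--oriented manifold of dimension $d\geq5$ and $\mu\in h_{d-1}$. There is a $y\in g^1(M)$ with
\[(\eta y)\cap[M]=[M]+\eta\mu\cdot\pt.\]
\end{lemma}
\begin{proof}
For $k\geq1$, translation by $1$ in $\Omega^\infty h$ identifies $h_k$ with $\pi_kg$. For $k\geq3$, multiplication by $\eta$ on either group is composition with the same map $S^{k+1}\to S^k$. So these identifications commute with $\eta$.

Let $\kappa\colon M\to S^d$ collapse the complement of a disc. Regard $\mu$ as an element of $\pi_{d-1}g=\tilde g^1(S^d)$ and put $y=\kappa^*\mu$. The unit $\eta y$ is then $1+\kappa^*(\eta\mu)$, where $\eta\mu\in h_d=\tilde h^0(S^d)$. Finally, $\kappa^*(\eta\mu)\cap[M]=\pm\eta\mu\cdot\pt$, and the sign is irrelevant.
\end{proof}

\subsection{Rotation of loops}
Let $LX=\mathrm{Map}(S^1,X)$. We write $\ev\colon LX\to X$ for evaluation at the base point, $c\colon X\to LX$ for the constant loops and $\rho\colon S^1\times LX\to LX$ for the rotation action. Let $t\in\pi_1^s(S^1_+)$ be the class of degree one with $\varepsilon(t)=0$. It defines a stable map
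\[\Delta=\rho\circ(t\wedge1)\colon S^1\wedge\Sigma^\infty LX_+\to\Sigma^\infty LX_+.\]
We write $\Delta$ and $\Delta^*$ for the induced operators in homology and cohomology. The same definition applies to pairs of $S^1$--spaces.

\begin{lemma}\label{delta}
As stable maps, $\Delta c=0$, $\varepsilon\Delta=0$ and $\Delta\Delta=\eta\Delta$.
\end{lemma}
\begin{proof}
The first two identities follow from $\varepsilon(t)=0$. For the third, let $m$ be the multiplication of $S^1$. The class $m_*(t\times t)\in\pi_2^s(S^1_+)$ has augmentation zero. Its reduced part is the stable Hopf construction on $m$, which is the Hopf map. Hence $m_*(t\times t)=\eta t$.
\end{proof}

\begin{remark}
The class $t$ belongs to the bounding framing of the circle. The invariant framing gives the operator $\Delta+\eta$. An $h_*$--linear map commutes with one of these operators if and only if it commutes with the other.
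\end{remark}

\section{The Chas--Sullivan product}
Let $M$ be a closed $h$--oriented $d$--manifold. Consider the inclusion $j$ and the concatenation map $\gamma$,
\[LM\times LM\xleftarrow{\ j\ }LM\times_MLM\xrightarrow{\ \gamma\ }LM.\]
The orientation determines a Thom class $U$ of the diagonal in $M\times M$, with $U\cap([M]\times[M])=\pm[M]$. Collapsing onto a tubular neighbourhood and capping with the pullback of $U$ gives the Gysin map $j^!$. The product is
\[x\bullet x'=\pm\gamma_*j^!(x\times x').\]
The sign depends only on $d$ and the degrees. We choose it so that $\h_*(LM)$ is a graded commutative $h_*$--algebra with unit $1=c_*[M]$. The map $\ev_*$ takes $\bullet$ to the intersection product on $h_{*+d}(M)$. For these facts see \cite{CS,CJ,Ch}.

An \emph{isomorphism of loop algebras} is an isomorphism of graded $h_*$--algebras which commutes with $\Delta$. For $v\in h^0(M)$ we abbreviate $\ev^*v\cap x$ to $v\cdot x$.

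\begin{lemma}\label{change}
Let $v\in h^0(M)^\times$, and let $\bullet_v$ be the product for the orientation $v\cap[M]$. Then
\[(v\cdot x)\bullet x'=v\cdot(x\bullet x')=x\bullet(v\cdot x'),\qquad x\bullet_vx'=v^{-1}\cdot(x\bullet x').\]
Hence $x\mapsto v\cdot x$ is an algebra isomorphism from $\bullet$ to $\bullet_v$.
\end{lemma}
\begin{proof}
For $a\in h^0(LM\times LM)$ we have $j^!(a\cap z)=j^*a\cap j^!z$. On $LM\times_MLM$ the maps $\ev\pr_1$, $\ev\pr_2$ and $\ev\gamma$ coincide. This gives the first formula. The Thom class belonging to $v\cap[M]$ is $v^{-1}U$, which gives the second.
\end{proof}

In particular, $[M]$ and $-[M]$ give isomorphic loop algebras. We use the following theorem of Cohen, Klein and Sullivan.

\begin{thm}[{\cite[Theorem 1]{CKS}}]\label{cks}
Let $f\colon N\to M$ be a homotopy equivalence of closed $h$--oriented manifolds with $f_*[N]=[M]$. Then $Lf_*\colon\h_*(LN)\to\h_*(LM)$ is an algebra isomorphism.
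\end{thm}

Since $Lf$ is equivariant, $Lf_*$ is then an isomorphism of loop algebras.

\begin{cor}\label{conj}
Let $f\colon N\to M$ be any homotopy equivalence of closed $h$--oriented manifolds, and write $f_*[N]=v\cap[M]$. Then $x\mapsto v^{-1}\cdot Lf_*x$ is an algebra isomorphism $\h_*(LN)\to\h_*(LM)$. It takes $\Delta$ to the operator
\[\Delta_v(x)=v^{-1}\cdot\Delta(v\cdot x),\]
and it takes $c_*(f^*a\cap[N])$ to $c_*(a\cap[M])$.
\end{cor}
\begin{proof}
Apply Theorem \ref{cks} to the orientation $v\cap[M]$, and then Lemma \ref{change}.
\end{proof}

Thus the algebra, even with its subalgebra of constant loops, is a homotopy invariant. The problem is to decide when $\Delta_v$ is conjugate to $\Delta$ by an automorphism of the algebra.

\section{Smooth structures}
\subsection{Recovering the bordism class}
For a closed simply connected $h$--oriented $d$--manifold $M$, define
\[I(M)=\{\lambda\in h_d : 1-\lambda\cdot\pt\in\im(\Delta+\eta)\}.\]

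\begin{prop}\label{invariant}
The set $I(M)$ is either empty or equal to $\cl{M}+\eta\,h_{d-1}$. If $M$ and $N$ have isomorphic loop algebras, then $I(M)=s\cdot I(N)$ for a unit $s\in h_0$.
\end{prop}
\begin{proof}
If $1-\lambda\cdot\pt=(\Delta+\eta)x$, applying $\varepsilon$ gives $\cl{M}-\lambda=\eta\,\varepsilon(x)$. On the other hand, $(\Delta+\eta)(\mu\cdot\pt)=\eta\mu\cdot\pt$ for every $\mu\in h_{d-1}$. This proves the first claim.

As $LM$ is connected and $h$ is connective, the lowest nonzero group of the loop algebra is $\h_{-d}(LM)=h_0\cdot\pt$. An isomorphism therefore preserves $d$ and sends $\pt$ to $s\cdot\pt$ for a unit $s$. It also preserves $1$ and commutes with $\Delta+\eta$.
\end{proof}

To show that $I(M)$ is not empty, we begin with a computation in stable homotopy. Let $\alpha\in\pi_2^s(LS^3)$ be the reduced class of the map $S^2\to\Omega S^3\subset LS^3$ adjoint to the identity.

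\begin{lemma}\label{three}
There is a generator $\iota\in\pi_3^s(S^3)$ with $(\Delta+\eta)\alpha=c_*\iota$.
\end{lemma}
\begin{proof}
The composite $S^1\times S^2\to S^1\times LS^3\xrightarrow{\ev\rho}S^3$ is the projection to $S^1\wedge S^2$. So $\iota=\ev_*\Delta\alpha$ is a generator. Moreover $\ev_*\alpha=0$.

Since $LS^3\cong S^3\times\Omega S^3$, the map $c\vee\alpha\colon S^3\vee S^2\to LS^3$ has $3$--connected cofibre. The reduced group $\pi_3^s(LS^3)$ is therefore generated by $c_*\iota$ and $\eta\alpha$, and
\[\Delta\alpha=c_*\iota+k\,\eta\alpha\]
for some $k\in\Z/2$. Applying $\Delta$ and Lemma \ref{delta} gives $\eta\Delta\alpha=k\,\eta\Delta\alpha$. Applying $\ev_*$ gives $\eta\iota=k\,\eta\iota$. As $\eta\iota\neq0$, we have $k=1$.
\end{proof}

\begin{prop}\label{dilation}
Let $P$ be a compact $h$--oriented manifold, and give $M=\partial(P\times D^4)$ the boundary orientation. Then $c_*[M]\in\im(\Delta+\eta)$.
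\end{prop}
\begin{proof}
Using a collar, identify $M$ with the quotient of $P\times S^3$ in which $\{p\}\times S^3$ is collapsed to a point for every $p\in\partial P$. Let $q\colon P\times S^3\to M$ be the quotient map, $\pi\colon M\to P$ the projection, and $\sigma(p)=q(p,*)$ its section. Up to homotopy, $\pi$ extends over $P\times D^4$. Hence $\pi_*[M]=0$.

The map $q\colon(P,\partial P)\times(S^3,*)\to(M,\sigma P)$ is a relative homeomorphism. So the image of $[M]$ in $h_d(M,\sigma P)$ is $q_*(y\times\iota)$ for some $y\in h_{d-3}(P,\partial P)$. Consider the $S^1$--equivariant map of pairs
\[Q\colon(P,\partial P)\times(LS^3,*)\to(LM,c\sigma P),\qquad Q(p,\ell)(\theta)=q(p,\ell(\theta)).\]
On constant loops it is $cq$. By Lemma \ref{three}, for a suitable sign the class $\bar x=\pm Q_*(y\times\alpha)$ has the property that $(\Delta+\eta)\bar x$ is the image of $c_*[M]$ in $h_d(LM,c\sigma P)$.

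The inclusion $c\sigma\colon P\to LM$ has the retraction $\pi\ev$. Therefore $\bar x$ lifts to a class $x\in h_{d-1}(LM)$. The composite $L\pi\circ Q$ takes values in the constant loops, so $L\pi_*x=c_*z$ for some $z\in h_{d-1}(P)$. After subtracting $c_*\sigma_*z$ from $x$, we may assume that $L\pi_*x=0$. We still have
\[(\Delta+\eta)x-c_*[M]=c_*\sigma_*z'\]
for some $z'\in h_d(P)$. The map $L\pi_*$ kills both terms on the left and sends the right side to $c_*z'$. Since $c_*$ is injective, $z'=0$.
\end{proof}

\subsection{Twisting by local systems}
The indeterminacy in Proposition \ref{invariant} cannot be removed. The reason applies to every closed manifold.

\begin{thm}\label{twist}
Let $M$ be a closed $h$--oriented manifold, $y\in g^1(M)$ and $v=\eta y\in h^0(M)^\times$. The orientations $[M]$ and $v\cap[M]$ give isomorphic loop algebras.
\end{thm}
\begin{proof}
We first compute additively, in $g$--cohomology. The holonomy of the local system $y$ is the class
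\[w=\Delta^*\ev^*y\in g^0(LM).\]
It is the slant product with $t$ of the pullback of $y$ under the evaluation map $S^1\times LM\to M$.

Identify $LM\times_MLM$ with $\mathrm{Map}(S^1\vee S^1,M)$, and pull $y$ back along the corresponding evaluation map. The classes $\gamma^*w$, $\pr_1^*w$ and $\pr_2^*w$ are the slant products of this pullback with the images of $t$ under the pinch map and the two inclusions $S^1\to S^1\vee S^1$. These images lie in the kernel $\Z^2$ of the augmentation on $\pi_1^s((S^1\vee S^1)_+)$, and the first is the sum of the other two. Thus
\begin{equation}\label{additive}
\gamma^*w=\pr_1^*w+\pr_2^*w.
\end{equation}

Put $\chi=w+\ev^*v$. Lemma \ref{delta} gives $\Delta^*w=\eta w$, and $\Delta^*\ev^*v=\eta w$ by the definition of $v$. Hence $\Delta^*\chi=0$. The inclusion of $LM$ and the map $t\wedge1$ split $\Sigma^\infty(S^1\times LM)_+$ into two summands. Both $\rho^*\chi$ and $\pr_2^*\chi$ restrict to $\chi$ on the first and to zero on the second. Therefore
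\begin{equation}\label{rotinv}
\rho^*\chi=\pr_2^*\chi.
\end{equation}

Now regard all these classes as units in $h$--cohomology, so that $\chi=w\cdot\ev^*v$. Define the $h_*$--linear bijection $\Phi(x)=\chi\cap x$. By \eqref{rotinv},
\[\Delta\Phi(x)=\rho_*\bigl(\pr_2^*\chi\cap(t\times x)\bigr)=\rho_*\bigl(\rho^*\chi\cap(t\times x)\bigr)=\Phi(\Delta x).\]
By \eqref{additive}, $j^*(\chi\times\chi)=\gamma^*(w\cdot\ev^*v^2)$. The projection formula and Lemma \ref{change} give
\[\Phi(x)\bullet_v\Phi(x')=v^{-1}\cdot\bigl((w\cdot\ev^*v^2)\cap(x\bullet x')\bigr)=\Phi(x\bullet x').\]
So $\Phi$ is an isomorphism of loop algebras.
\end{proof}

\subsection{The classification}
\begin{thm}\label{main}
Suppose $h_0=\Z$, and let $\Sigma,\Sigma'$ be $h$--oriented homotopy spheres of dimension $d\geq5$. Their loop algebras are isomorphic if and only if
\[\cl{\Sigma'}\equiv\pm\cl{\Sigma}\pmod{\eta\,h_{d-1}}.\]
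The same holds for $M\#\Sigma$ and $M\#\Sigma'$ if $M=\partial(P\times D^4)$ for a compact simply connected $h$--oriented manifold $P$ of dimension $d-3$.
\end{thm}
\begin{proof}
The first statement is the case $P=D^{d-3}$ of the second. The manifold $M$ is simply connected. For $\lambda\in h_d$, let $M_\lambda$ denote $M$ with the orientation $[M]+\lambda\cdot\pt$. By Lemma \ref{sum} and Theorem \ref{cks}, the loop algebra of $M\#\Sigma$ is that of $M_{\cl{\Sigma}}$. So we must compare $M_\lambda$ with $M_{\lambda'}$.

The unit of $M_\lambda$ is $c_*[M]+\lambda\cdot\pt$. Proposition \ref{dilation} shows that $\lambda\in I(M_\lambda)$, and so $I(M_\lambda)=\lambda+\eta\,h_{d-1}$. By Proposition \ref{invariant}, an isomorphism of loop algebras forces $\lambda'\equiv\pm\lambda$.

Conversely, Lemma \ref{topcell} and Theorem \ref{twist} show that $M_\lambda$ and $M_{\lambda+\eta\mu}$ have isomorphic loop algebras for every $\mu\in h_{d-1}$. A reflection of $D^4$ induces a diffeomorphism $r$ of $M$ with
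\[r_*([M]+\lambda\cdot\pt)=-([M]-\lambda\cdot\pt).\]
Negating an orientation does not change the isomorphism type of the loop algebra. Hence $M_\lambda$ and $M_{-\lambda}$ have isomorphic loop algebras too.
\end{proof}

\subsection{Oriented bordism}\label{rational}
In oriented bordism $\eta=0$. Write $\Omega_*^{S^1}(LM)=\Omega_*(ES^1\times_{S^1}LM)$. The Gysin sequence of the circle action contains the erasing and marking maps of \cite{CS},
\[E\colon\Omega_*(LM)\to\Omega_*^{S^1}(LM),\qquad\mk\colon\Omega_*^{S^1}(LM)\to\Omega_{*+1}(LM).\]
They satisfy $\Delta=\mk E$ and $K_M:=\ker E=\im\mk$. The augmentation factors through $E$, so it vanishes on $K_M$.

Put $R=\Omega_*\otimes\Q$, and for the rest of this section let $h_*=\Omega_*(-)\otimes\Q$. Let $p_\omega$ run through the monomials in the Pontryagin classes, including $1$, and let $b_\omega\in R$ be the dual basis. There is a multiplicative isomorphism of homology theories $h_*(X)\cong H_*(X;\Q)\otimes R$. Under it, the bordism fundamental class becomes
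\begin{equation}\label{character}
[M]=u_M\cap[M]_H,\qquad u_M=\sum_\omega p_\omega(M)\otimes b_\omega,
\end{equation}
where $[M]_H$ is the ordinary fundamental class. The operators $\Delta$, $E$ and $\mk$ come from stable maps, so they are the $R$--linear extensions of the ordinary ones.

\begin{lemma}\label{exact}
Let $M$ be a closed simply connected manifold and $z\in h_*(M)$. Then $c_*z-\varepsilon(z)\cdot\pt$ lies in $K_M\otimes\Q$. If $M$ is formal, it lies in $\im\Delta$.
\end{lemma}
\begin{proof}
It suffices to treat a reduced class $z$ in ordinary rational homology. Let $e$ generate $H^2(BS^1;\Q)$. By a theorem of Goodwillie \cite[V.3]{Go}, the $\Q[e]$--module $H^*_{S^1}(LM,\pt;\Q)$ vanishes after inverting $e$. The module $H^*_{S^1}(M,\pt;\Q)=\tilde H^*(M;\Q)[e]$ is torsion-free. So the restriction from the first to the second is zero. Dualizing, and using that the base point is an equivariant retract of $LM$, we get $Ec_*z=0$.

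If $M$ is formal, then $\ker\Delta=\im\Delta$ on $\tilde H_*(LM;\Q)$. This follows from a theorem of Vigu\'e-Poirrier \cite{VP}, and is stated in this form in \cite[Section 2]{KNWY}. Since $\Delta c_*z=0$, the second claim follows.
\end{proof}

\begin{thm}\label{pontryagin}
Let $M$ and $N$ be closed simply connected oriented manifolds and $\Phi\colon\Omega_{*+d}(LN)\to\Omega_{*+d}(LM)$ an isomorphism of graded $\Omega_*$--algebras. Suppose that $\Phi(K_N)=K_M$, or that $N$ is formal and $\Phi$ commutes with $\Delta$.
\begin{enumerate}
\item The Pontryagin numbers of $M$ and $N$ agree up to a common sign.
\item Let $f\colon M\to N$ be a homotopy equivalence such that $\Phi c_*(a\cap[N])=c_*(f^*a\cap[M])$ for all $a\in\Omega^*(N)$. Then $f$ preserves the rational Pontryagin classes. For fixed $N$ of dimension at least five, only finitely many diffeomorphism types $M$ admit such a pair $(f,\Phi)$.
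\end{enumerate}
\end{thm}
\begin{proof}
We have $\Phi(\pt)=s\cdot\pt$ with $s=\pm1$. Tensor with $\Q$. Under either hypothesis, Lemma \ref{exact} shows that $\varepsilon\Phi$ kills $c_*z-\varepsilon(z)\cdot\pt$. Thus
\begin{equation}\label{trace}
\varepsilon\Phi(c_*z)=s\,\varepsilon(z)\qquad\text{for all }z\in h_*(N).
\end{equation}
For $z=[N]$ this says $\cl{M}=s\cl{N}$ in $R$, which is (1).

In the situation of (2), take $z=a\cap[N]$. We obtain $\varepsilon(a\cap f_*[M])=s\,\varepsilon(a\cap[N])$ for all $a\in h^*(N)=H^*(N;\Q)\otimes R$. Hence $f_*[M]=s[N]$ in $h_d(N)$. By \eqref{character}, $f$ has degree $s$ and $f^*p_\omega(N)=p_\omega(M)$ for all $\omega$.

The last claim is the usual consequence of simply connected surgery \cite{Br}. The rational Pontryagin classes determine the normal invariant in $[N,G/O]$ up to finitely many possibilities. Manifolds with the same normal invariant differ by connected sum with an element of the finite group $bP_{d+1}$.
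\end{proof}

\subsection{A Moser argument}
Let $M$ be a closed oriented manifold. Put $A=\HH_*(LM;\Q)\otimes R$, where $\HH_*=H_{*+d}$, with the product belonging to $[M]_H$. We write this product by juxtaposition. By \cite{CS}, $A$ is a Batalin--Vilkovisky algebra. This means that $\Delta^2=0$, $\Delta1=0$, and $\Delta$ is a differential operator of order at most two. We identify $u\in h^0(M)$ with $u\cdot1\in A_0$; by Lemma \ref{change}, $u\cdot x$ is then the product $ux$. Let $A^+=\HH_*(LM;\Q)\otimes R_{>0}$.

\begin{prop}\label{moser}
Let $u_0,u_1\in h^0(M)$ lie in $1+A^+$, and suppose that $u_1-u_0\in\im\Delta$. Then there is an $R$--algebra automorphism $\Phi$ of $A$ with $\Phi\Delta_{u_0}=\Delta_{u_1}\Phi$ and $\Phi(\pt)=\pt$.
\end{prop}
\begin{proof}
Write $u_1-u_0=\Delta\beta$ with $\beta\in A^+$ of degree $-1$. Each $A_k$ is a finite sum of groups $\HH_{k-4i}(LM;\Q)\otimes R_{4i}$. So $u_\tau=u_0+\tau(u_1-u_0)$ has an inverse which is polynomial in the parameter $\tau$. Put $\xi_\tau=\beta u_\tau^{-1}$ and
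\[D_\tau(x)=\Delta(\xi_\tau x)+\xi_\tau\Delta x,\qquad X_\tau(x)=D_\tau(x)-(\Delta\xi_\tau)x.\]
The operator $D_\tau$ is the graded commutator of $\Delta$ with multiplication by $\xi_\tau$. Thus it has degree zero and order at most one, and it commutes with $\Delta$. It follows that $X_\tau$ is a derivation and that
\[D_\tau(xx')=D_\tau(x)\,x'+x\,X_\tau(x').\]
Since $u_\tau$ is a class of constant loops, $\Delta u_\tau=0$. Hence $D_\tau(u_\tau)=\Delta\beta=\frac{d}{d\tau}u_\tau$.

Both $D_\tau$ and $X_\tau$ are $R$--linear and strictly increase the $R$--degree. On each $A_k$, induction on the $R$--degree shows that the equations $\dot x=D_\tau x$ and $\dot x=X_\tau x$ have unique polynomial solutions with given initial value. Let $\Psi_\tau$ and $\Phi_\tau$ be their solution operators. They are $R$--linear and unipotent in each degree. Uniqueness of solutions gives
\begin{gather*}
\Phi_\tau(xx')=\Phi_\tau(x)\Phi_\tau(x'),\qquad\Psi_\tau(xx')=\Psi_\tau(x)\Phi_\tau(x'),\\
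\Psi_\tau\Delta=\Delta\Psi_\tau,\qquad\Psi_\tau(u_0)=u_\tau.
\end{gather*}
Put $\Phi=\Phi_1$. Then
\[\Delta(u_1\Phi x)=\Delta\Psi_1(u_0x)=\Psi_1\Delta(u_0x)=\Psi_1(u_0\,\Delta_{u_0}x)=u_1\,\Phi(\Delta_{u_0}x).\]
This is the required relation. Finally, $\Phi(\pt)=\pt$ because $A^+$ vanishes in degree $-d$.
\end{proof}

\begin{thm}\label{cobordant}
Let $M$ and $N$ be closed simply connected formal manifolds which are oriented homotopy equivalent. The loop algebras $\Omega_{*+d}(LM)\otimes\Q$ and $\Omega_{*+d}(LN)\otimes\Q$ admit an isomorphism preserving $\pt$ if and only if $M$ and $N$ are oriented cobordant.
\end{thm}
\begin{proof}
Given such an isomorphism, the proof of \eqref{trace} applies with $s=1$. So the Pontryagin numbers agree. The Stiefel--Whitney numbers are homotopy invariants. By Wall's theorem \cite{Wa}, the manifolds are cobordant.

Conversely, let $f\colon N\to M$ be a homotopy equivalence of degree one. Put $u_0=u_M$ and $u_1=(f^*)^{-1}u_N$. By \eqref{character} and Corollary \ref{conj}, the two loop algebras are isomorphic to $(A,\Delta_{u_0})$ and $(A,\Delta_{u_1})$, by maps preserving $\pt$. The element $u_1-u_0\in A$ is a class of constant loops with augmentation $\cl{N}-\cl{M}=0$. It lies in $\im\Delta$ by Lemma \ref{exact}, and Proposition \ref{moser} applies.
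\end{proof}

\begin{remark}
If $d$ is not divisible by four, it follows that the rational loop algebra in oriented bordism is a homotopy invariant of simply connected formal manifolds, although their Pontryagin classes are not. So the condition on constant loops in Theorem \ref{pontryagin}(2) has real content.
\end{remark}

\section{Examples}
\subsection{Homotopy spheres}
Let $BO\cl{k}$ be the $(k-1)$--connected cover of $BO$, where $k\geq2$. Let $\Top/O$ be the homotopy fibre of $BO\to B\Top$. Both spaces map to $BO$ by infinite loop maps \cite{BV}. Their Thom spectra $MO\cl{k}$ and $M(\Top/O)$ are therefore connective $E_\infty$ ring spectra \cite[Chapter IX]{LMS}, and both have $\pi_0=\Z$. The second represents bordism of smooth manifolds with a topological trivialization of the stable normal bundle.

An oriented homotopy sphere $\Sigma$ of dimension $d\geq5$ has canonical structures of both kinds. For $k\leq d+1$ it has a $BO\cl{k}$--structure, because it is stably parallelizable \cite{KM}. This structure is unique, because the fibre of $BO\cl{k}\to BSO$ has no homotopy above degree $k-2$.

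For the second kind, the cone on $\Sigma$ is a topological disc. Its stable normal bundle has a unique trivialization compatible with the orientation, and we restrict this to $\Sigma$. Diffeomorphisms extend over cones, so the structure is natural. By smoothing theory \cite{KS}, its classifying map $\Sigma\to\Top/O$ defines an isomorphism
\[\delta\colon\Theta_d\to\pi_d(\Top/O).\]
In each of these theories, the loop algebra of $\Sigma$ is thus a diffeomorphism invariant.

\begin{thm}\label{spheres}
Let $\Sigma,\Sigma'\in\Theta_d$ with $d\geq5$.
\begin{enumerate}
\item Their loop algebras for $h=MO\cl{d+1}$ are isomorphic if and only if their Kervaire--Milnor invariants agree up to sign in $\pi_d^s/(\im J+\eta\,\pi^s_{d-1})$.
\item Their loop algebras for $h=M(\Top/O)$ are isomorphic if and only if $\Sigma'=\pm\Sigma$ in $\Theta_d/\eta\Theta_{d-1}$.
\end{enumerate}
\end{thm}
\begin{proof}
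By Theorem \ref{main}, we only have to identify $\cl{\Sigma}$ modulo $\eta$.

(1) The cofibre of the unit map $S^0\to MO\cl{d+1}$ is $d$--connected. Its next homotopy group is $\pi_{d+1}BO=\pi_dO$, and the boundary map is the $J$--homomorphism. Hence $h_{d-1}=\pi_{d-1}^s$ and $h_d=\coker J$. The unique structure on $\Sigma$ is induced by any stable framing. So $\cl{\Sigma}$ is the invariant of \cite{KM}.

(2) Put $B=\Top/O$. The universal vector bundle over $B$ is topologically trivialized. This gives an equivalence of spectra $h\simeq\Sigma^\infty B_+$, and so $h_*=\pi_*^s\oplus\pi_*^s(B)$. The class $\cl{\Sigma}$ is the composite
\[S^d\to\Sigma^\nu\simeq\Sigma^\infty\Sigma_+\to\Sigma^\infty B_+,\]
where $\Sigma^\nu$ is the Thom spectrum of the stable normal bundle and the first map is the Pontryagin--Thom collapse. The resulting class in $\pi_d^s(\Sigma_+)$ has degree one. Its augmentation is zero, since the collapse map and the trivialization extend over the cone. Therefore $\cl{\Sigma}$ is the image of $\delta(\Sigma)$ under the stabilization map $\pi_d(B)\to\pi_d^s(B)$.

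As $B$ is an infinite loop space, stabilization has a left inverse induced by a map of spectra. Both maps commute with $\eta$. So the induced map
\[\pi_d(B)/\eta\,\pi_{d-1}(B)\to h_d/\eta\,h_{d-1}\]
is injective.
\end{proof}

By Theorem \ref{main}, the same classifications hold for $M\#\Sigma$, where $M=\partial(P\times D^4)$ and $P$ is a simply connected framed manifold. Here are some special cases. We use the computations of \cite{KM} and the tables of stable stems in \cite{Ra}.

\emph{Milnor spheres.} We have $\Theta_6=0$ and $\Theta_7=\Z/28$. So the fifteen diffeomorphism types of homotopy $7$--spheres have pairwise non-isomorphic loop algebras in $M(\Top/O)$. This is consistent with the theorem of Gripaios and Randal-Williams \cite{GRW} that topological field theories do not detect spheres bounding parallelizable manifolds. If such a sphere is oriented by a smooth framing which bounds, then $\cl{\Sigma}=0$ and its loop algebra is standard. Our orientation comes from the cone instead.

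\emph{String bordism.} Let $h=MO\cl{8}$ and let $\Sigma$ be the exotic $8$--sphere. A string nullbordism of $\Sigma$ could be made simply connected. It would then have no cohomology above degree $7$, and so it would be parallelizable. This contradicts $bP_9=0$. Hence $\cl{\Sigma}\neq0$. Since $h_7=0$ \cite{Gi}, the loop algebras of $\Sigma$ and $S^8$ are not isomorphic.

\emph{Odd torsion.} For every odd prime $p$, the element $\beta_1$ gives a homotopy sphere of dimension $d=2p^2-2p-2$ with Kervaire--Milnor invariant of order $p$. It is detected by $MO\cl{d+1}$. By Propositions \ref{invariant} and \ref{dilation}, it is still detected after inverting $2$, when $\Delta^2=0$.

\emph{Invisible spheres.} The class $\eta\epsilon\in\pi_9^s$ is not in the image of $J$. So $\eta\Theta_8\neq0$, and there is an exotic $9$--sphere whose loop algebra is standard in both theories of Theorem \ref{spheres}. In connective real $K$--theory, $\cl{\Sigma}$ is the $\alpha$--invariant. It is a torsion class and hence a multiple of $\eta$. Thus all homotopy spheres of a given dimension $d\geq5$ have isomorphic loop algebras in $ko$, even those with nonzero $\alpha$--invariant.

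\subsection{Projective spaces and the string bracket}
The string bracket on $\Omega_*^{S^1}(LM)$ is $[x,x']=\pm E(\mk x\bullet\mk x')$, with a sign depending only on the degree of $x$ and on $d$ \cite{CS}. It does not mention a unit, but it can still recover the Pontryagin numbers.

\begin{thm}\label{bracket}
Let $M$ and $N$ be closed oriented manifolds homotopy equivalent to $\cp^n$, with $n$ even. If there is an isomorphism of graded $\Omega_*$--modules $\Omega_*^{S^1}(LM)\cong\Omega_*^{S^1}(LN)$ preserving the string bracket, then the Pontryagin numbers of $M$ and $N$ agree up to a common sign.
\end{thm}
\begin{proof}
We work rationally, with the notation of Section \ref{rational}. Hepworth's computation of the Batalin--Vilkovisky algebra of $\cp^n$ \cite{He} shows that
\[\Delta\colon H_{\mathrm{odd}}(LM;\Q)\to\tilde H_{\mathrm{even}}(LM;\Q)\]
is an isomorphism. Since $\Delta=\mk E$ and $E\mk=0$, it follows that $\im\mk$ is the even part of $\ker\varepsilon$. Hence $E(z)=\varepsilon(z)E(\pt)$ for every class $z$ of even degree, and
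\[[x,x']=\pm B(x,x')\,E(\pt),\qquad B(x,x')=\varepsilon(\mk x\bullet\mk x')\in R.\]
The class $E(\pt)$ spans the part of degree zero and generates a free $R$--module. So the bracket determines the form $B$ up to signs and a rational factor.

Let $V=h_*(M)$, a free $R$--module of rank $n+1$. It carries the unimodular intersection form $(z,z')\mapsto\varepsilon(z\cdot z')$. Write $V=V_0\oplus R\cdot\pt$ with $V_0=\ker\varepsilon$. The map $\ev_*\mk$ has image $V_0$, and $\ev_*$ is multiplicative. Thus $B$ is the pullback of the intersection form on $V_0$ along a surjection. Consequently the determinants $\det(B(x_i,x'_j))_{1\leq i,j\leq n}$ generate the same ideal of $R$ as the determinant of the form on $V_0$.

Let $G$ be the Gram matrix of $V$ in a basis consisting of a basis of $V_0$ and $\pt$. The vector dual to $\pt$ is $[M]$. So the last diagonal entry of $G^{-1}$ is $\varepsilon([M]\cdot[M])=\cl{M}$. By Cramer's rule, the determinant on $V_0$ is $\cl{M}\det G$, and $\det G\in\Q^\times$.

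The bracket therefore determines the ideal generated by $\cl{M}$ in the polynomial ring $R$. It follows that $\cl{N}$ is a nonzero rational multiple of $\cl{M}$. Both signatures are $\pm1$, so the factor is $\pm1$.
\end{proof}

Hsiang \cite{Hs} constructed infinitely many smooth manifolds homotopy equivalent to $\cp^4$ with different rational Pontryagin classes. On such a manifold, $p_2$ is determined by $p_1$ and the signature theorem, so the number $p_1^2$ takes infinitely many values. Theorems \ref{pontryagin} and \ref{bracket} show that this one homotopy type carries infinitely many non-isomorphic Batalin--Vilkovisky algebras, and infinitely many non-isomorphic string Lie algebras, in oriented bordism.

\end{document}
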